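\documentclass{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}

\DeclareMathOperator{\tr}{Tr}
\newcommand{\mF}{\mathcal{F}_0}
\newcommand{\gG}{\mathbf{G}}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}

\title{\bf Large $N$ factorization of tensor trace-invariants\\ from a single flip lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Expectations of products of trace-invariants of a Gaussian random tensor need not factorize at large $N$. Carrozza, Chevrier and Lionni proved three theorems on families for which they do: a small total degree of compatibility forces factorization, compatible families have tree-like dominant pairings, and tree-like dominant pairings force factorization. We give a short, self-contained proof of all three. It rests on one observation, which describes what happens when two Wick contractions exchange their endpoints. Gurau's degree inequality, an external input of the original proof, follows from the same observation in a few lines, and no jackets, genera or cumulants are needed. As an application, we weaken the hypothesis of the first theorem to a condition on pairs of invariants, and we extend the results to real tensors.
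\end{abstract}

\tableofcontents

\section{Introduction}

Let $T$ be a tensor with $D\geq 2$ indices ranging from $1$ to $N$, whose entries are independent centered complex Gaussian variables of variance $N^{-D}$. Its polynomial invariants under $U(N)^D$ are spanned by the \emph{trace-invariants} $\tr_G$, labeled by $D$-colored graphs $G$. Their expectations are the moments of random tensor models, and they measure the multipartite entanglement of a random quantum state \cite{CCLcomp}.

\paragraph{The factorization problem.}
A family $\gG=\{G_1,\dots,G_p\}$ of $D$-colored graphs \emph{factorizes at large $N$} if
\begin{equation}\label{eq:facto}
\mean{\tr_{G_1}\cdots\tr_{G_p}}\ \underset{N\to\infty}{\sim}\ \mean{\tr_{G_1}}\cdots\mean{\tr_{G_p}}.
\end{equation}
For $D=2$ this always holds, and it was conjectured to hold for every $D$ in Ref.~\cite{CGL}. Gurau, Joos and Sudakov disproved the conjecture by a probabilistic argument \cite{GJS}. Explicit counterexamples were then found for real tensors in Ref.~\cite{BK} and for complex tensors in Ref.~\cite{CCL}. On the positive side, Carrozza, Chevrier and Lionni established the three theorems described in the abstract \cite[Thms.~4.1, 4.6 and 4.7]{CCL}. These are our subject. We do not revisit the counterexample or the entropy computations of Ref.~\cite{CCL}.

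The original proofs of the first two theorems import Gurau's inequality \cite{Gurau}, which is obtained by comparing the genera of the jackets of a $(D+1)$-colored graph with those of its $D$-colored subgraphs. The second and third theorems use, between them, the moment-cumulant formula and six further lemmas \cite[Lems.~2.6--2.10 and 4.4]{CCL}. These include two inductions on tree-like graphs, a count of components for disconnected $G_a$, and the stability of tree-like dominance under passing to subfamilies.

\paragraph{One lemma and three walks.}
We work directly with Wick pairings, and move between them by \emph{flips}, each of which exchanges the endpoints of two contractions. A pairing ties the $G_a$ into \emph{clusters}. We give it a \emph{weight}: its number of faces, plus $D$ for each cluster lost. The flip lemma says that a flip which merges two clusters preserves the weight, and that any other flip creates at most one face of each color. We apply it along three walks.
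\begin{itemize}
\item Walking from a union of dominant pairings of the $G_a$ to a tree-like pairing shows that the latter has a fixed weight $L$.
\item Walking from the edges of one color to an arbitrary pairing bounds every weight by an explicit number $U$.
\item Walking from an arbitrary pairing to one with a single cluster shows that the largest weight is attained with a single cluster.
\end{itemize}
The three theorems then correspond to the cases where $U<L+D$, where $U=L$, and where the largest weight is $L$.

\textbf{Sec.~\ref{sec:prelim}} contains the definitions, the flip lemma and the first walk. In \textbf{Sec.~\ref{sec:main}} we prove the three theorems (Thms.~\ref{thm:1}, \ref{thm:2} and \ref{thm:3}). \textbf{Sec.~\ref{sec:app}} gives two extensions, on which nothing else depends.

\paragraph{Earlier work.}
The three theorems are due to Ref.~\cite{CCL}, and tree-like pairings to Lionni \cite{Lionni} and Bonzom \cite{Bonzom}. The face count of Lem.~\ref{lem:tree} is Lionni's \cite[Sec.~4.2.6]{Lionni}; we prove it here with a spanning tree. That a merging flip costs exactly $D$ faces is \cite[Lem.~2.6]{CCL}, and the idea of gluing pairings by such a flip in order to compare them is used in \cite[Lem.~2.9]{CCL}. Lem.~\ref{lem:upper} is a form of Gurau's inequality. Our proof of it adapts the classical method of following cycles and orbits one transposition at a time, familiar from the combinatorial proof of Ree's theorem \cite{Ree,FLS}. Transposition arguments also appear in Smith's recent work on melonic invariants \cite{Smith}. Our contribution is to run this count on the clusters of the family, so that one lemma and one weight give all three theorems. The only result we use without proof is Wick's theorem.

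\section{Prerequisites and preliminary results}\label{sec:prelim}

\paragraph{Colored graphs.}
Take $k\geq1$ white and $k$ black vertices. A \emph{pairing} is a set of $k$ disjoint edges, each joining a white vertex to a black one. Two pairings $\alpha,\beta$ superpose into disjoint alternating cycles, a common edge counting as a cycle of length two. We write $f(\alpha,\beta)$ for the number of these cycles.

A \emph{$D$-colored graph} $G$ is a list of $D$ pairings $\sigma_1,\dots,\sigma_D$ of the same vertices, $\sigma_c$ being the set of edges of color $c$. The edges of a further pairing $\nu$ are given the color $0$, and the cycles of $\nu\cup\sigma_c$ are the \emph{faces of colors $0c$}. We set $k(G)=k$ and
\[
F_{ij}(G)=f(\sigma_i,\sigma_j),\qquad F(G)=\sum_{1\le i<j\le D}F_{ij}(G),\qquad
F_{0c}(\nu)=f(\nu,\sigma_c),\qquad F_0(\nu)=\sum_{c=1}^D F_{0c}(\nu).
\]
The maximum of $F_0$ over all pairings is denoted by $\mF(G)$, and the maximizers are the \emph{dominant pairings} of $G$. The \emph{degree of compatibility} \cite{CGL,CCLcomp} is
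\begin{equation}\label{eq:Delta}
\Delta(G)=\frac{D(D-1)}4\,k(G)+\frac12F(G)-\frac{D-1}2\,\mF(G),
\end{equation}
and $G$ is \emph{compatible} if $\Delta(G)=0$.

\paragraph{Families and clusters.}
From now on, $\gG=\{G_1,\dots,G_p\}$ is a family of $p\geq1$ $D$-colored graphs, called its \emph{members}. They may be repeated, and they need not be connected. We put $G=G_1\sqcup\dots\sqcup G_p$ and $k=k(G)$.

Given a pairing $\nu$ of $G$, shrink each member to a point and keep the $k$ edges of $\nu$. This gives a multigraph $K(\nu)$ on $p$ vertices, possibly with loops. Its connected components are the \emph{clusters} of $\nu$, and $q(\nu)$ is their number. We say that $\nu$ is \emph{connecting} if $q(\nu)=1$, and \emph{split} if $q(\nu)=p$. Thus the split pairings are the unions of pairings of the members. The \emph{weight} of $\nu$ is
\begin{equation}\label{eq:W}
W(\nu)=F_0(\nu)+D\bigl(p-q(\nu)\bigr).
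\end{equation}
We shall compare it with the two numbers
\begin{equation}\label{eq:LU}
L=\sum_{a=1}^p\mF(G_a),\qquad U=\frac D2\,k+\frac{F(G)}{D-1},\qquad\text{which satisfy}\qquad U-L=\frac2{D-1}\sum_{a=1}^p\Delta(G_a)
\end{equation}
because $k$ and $F$ are additive over the members.

\paragraph{Trace-invariants and large $N$ factorization.}
To form $\tr_G$, place $T$ at the white vertices and $\overline T$ at the black ones, and contract the $c$-th indices along the edges of color $c$. In particular $\tr_G=\prod_a\tr_{G_a}$. In Wick's theorem, each pairing leaves one free index per face of colors $0c$, so that
\begin{equation}\label{eq:wick}
\mean{\tr_G}=\sum_\nu N^{F_0(\nu)-Dk}.
\end{equation}
The split pairings contribute exactly $\prod_a\mean{\tr_{G_a}}$, which is of order $N^{L-Dk}$. All terms being positive,
\begin{equation}\label{eq:crit}
\gG\text{ factorizes at large $N$}\quad\Longleftrightarrow\quad F_0(\nu)<L\ \text{ for every non-split }\nu .
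\end{equation}

\paragraph{Flips.}
To \emph{flip} two edges of a pairing is to exchange their black endpoints. This operation is reversible, and has two familiar properties.
\begin{itemize}
\item[(F1)] Flipping two edges of $\alpha$ joins two cycles of $\alpha\cup\beta$ if the edges lie on different cycles, and otherwise cuts their cycle in two. (Orient the cycles so that the edges of $\alpha$ point to black vertices; the flip exchanges the heads of two arcs.)
\item[(F2)] One can go from $\alpha$ to $\beta$ in $k-f(\alpha,\beta)$ flips. (As long as $\alpha\neq\beta$, some cycle has two edges of $\alpha$ and can be cut. The process ends when there are $k$ cycles.)
\end{itemize}
We call a flip \emph{merging} if its two edges lie in different clusters.

\begin{lem}[Flip lemma]\label{lem:flip}
\leavevmode
\begin{enumerate}
\item[(a)] A merging flip lowers $q$ and each $F_{0c}$ by exactly one. Hence it preserves $W$.
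\item[(b)] Any other flip does not lower $q$, and raises each $F_{0c}$ by at most one.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A face of colors $0c$ stays within one cluster. For every $c$, the two edges therefore lie on different faces, which are joined by (F1). The joined face visits the four endpoints of the two edges, so these endpoints lie in a single cluster after the flip. Thus the two clusters have become one, and the others are untouched.

(b) The new edges stay within the old cluster, so no clusters are joined. The bound on $F_{0c}$ is given by (F1).
\end{proof}

\paragraph{Tree-like families and the two-cut property.}
The following is \cite[Def.~2.5]{CCL}, phrased in terms of pairings.

\begin{defi}\label{def:tree}
Two edges of a connecting pairing $\nu$ form a \emph{two-cut} if deleting them disconnects $K(\nu)$. A connecting pairing $\nu$ is \emph{tree-like} if there are dominant pairings $\tau_a$ of the $G_a$ with the following property: each edge of $\tau=\tau_1\cup\dots\cup\tau_p$ either belongs to $\nu$, or the two edges of $\nu$ at its endpoints form a two-cut. The family $\gG$ \emph{has tree-like dominant pairings} if every tree-like pairing maximizes $F_0$ among connecting pairings.
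\end{defi}

Since $W-F_0$ is constant on connecting pairings, one may replace $F_0$ by $W$ in the last sentence.

\begin{lem}\label{lem:tree}
Tree-like pairings exist, and they all have weight $L$.
\end{lem}

\begin{proof}
For existence, choose a dominant pairing of each $G_a$ and an edge $w_ab_a$ in it, and replace these edges by $w_ab_{a+1}$, with indices modulo $p$. For $p=1$ nothing changes. For $p\geq2$ the graph $K$ is a $p$-cycle with loops attached, and the edges at $w_a$ and $b_a$ form a two-cut.

Now let $\nu$ be tree-like, with $\tau$ as in Def.~\ref{def:tree}, and call the cycles of $\nu\cup\tau$ \emph{rings}. The $\nu$-edges of a ring form a closed trail in $K(\nu)$, so $K(\nu)$ has no bridge. A cycle of $K(\nu)$ through one edge of a two-cut must therefore use the other. Consecutive $\nu$-edges of a ring form a two-cut, so a cycle of $K(\nu)$ through one $\nu$-edge of a ring uses all of them.

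Fix a spanning tree of $K(\nu)$. Each of the $k-p+1$ remaining edges lies on a cycle whose other edges are in the tree, so no ring contains two of the remaining edges. Hence $f(\nu,\tau)\geq k-p+1$, and by (F2) at most $p-1$ flips lead from $\tau$ to $\nu$. Along the way $q$ drops from $p$ to $1$. By Lem.~\ref{lem:flip} all these flips are merging, and $W(\nu)=W(\tau)=L$.
\end{proof}

\section{Large \texorpdfstring{$N$}{N} factorization of families of trace-invariants}\label{sec:main}

\paragraph{First main theorem.}
We begin with the upper bound on weights. When the members are the connected components of $G$, it is Gurau's inequality in the form \cite[Lem.~2.1]{CCL}.

\begin{lem}\label{lem:upper}
Every pairing $\nu$ of $G$ satisfies $W(\nu)\le U$.
\end{lem}

\begin{proof}
Fix two colors $i<j$. By Lem.~\ref{lem:flip}, any flip raises $F_{0j}-2q$ by at most one: the change is $-1+2$ in case (a), and at most $1$ in case (b). At the split pairing $\sigma_i$, this quantity equals $F_{ij}(G)-2p$. By (F2), we can walk from $\sigma_i$ to $\nu$ in $k-F_{0i}(\nu)$ flips. Therefore
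\[
F_{0j}(\nu)-2q(\nu)\ \le\ F_{ij}(G)-2p+k-F_{0i}(\nu).
\]
Summing over the $\binom D2$ pairs $i<j$ gives $(D-1)W(\nu)\le\binom D2k+F(G)=(D-1)U$.
\end{proof}

\begin{theo}[{\cite[Thm.~4.1]{CCL}}]\label{thm:1}
Suppose that
\begin{equation}\label{eq:hyp}
\sum_{a=1}^p\mF(G_a)>\frac D2\,k(G)+\frac{F(G)}{D-1}-D,\qquad\text{or equivalently}\qquad\sum_{a=1}^p\Delta(G_a)<\frac{D(D-1)}2 .
\end{equation}
Then $\gG$ factorizes at large $N$.
\end{theo}

\begin{proof}
The hypothesis reads $U-D<L$. A non-split pairing has $F_0(\nu)\le W(\nu)-D\le U-D<L$, and Eq.~\eqref{eq:crit} applies.
\end{proof}

The statement in Ref.~\cite{CCL} is the case where the members are the connected components of $G$.

\paragraph{Second main theorem.}
For compatible members, the bound of Lem.~\ref{lem:upper} meets the value found in Lem.~\ref{lem:tree}.

\begin{theo}[{\cite[Thm.~4.6]{CCL}}]\label{thm:2}
If $G_1,\dots,G_p$ are compatible, then $G$ is compatible and $\gG$ has tree-like dominant pairings.
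\end{theo}

\begin{proof}
Here $L=U$ by Eq.~\eqref{eq:LU}. Every pairing has $F_0\le W\le U$, and a union of dominant pairings of the members has $F_0=L$. So $\mF(G)=U$, which means $\Delta(G)=0$. Tree-like pairings have weight $L=U$, the largest possible, so they maximize $F_0$ among connecting pairings.
\end{proof}

\paragraph{Third main theorem.}
Merging flips carry a bound on connecting pairings over to all pairings. They also give the rate of convergence.

\begin{theo}[{\cite[Thm.~4.7]{CCL}}]\label{thm:3}
If $\gG$ has tree-like dominant pairings, then $\gG$ factorizes at large $N$. More precisely,
\begin{equation}\label{eq:rate}
\mean{\tr_G}=\bigl(1+O(N^{-D})\bigr)\prod_{a=1}^p\mean{\tr_{G_a}}.
\end{equation}
\end{theo}

\begin{proof}
By the hypothesis and Lem.~\ref{lem:tree}, connecting pairings have weight at most $L$. Any pairing $\nu$ becomes connecting after $q(\nu)-1$ merging flips, which preserve its weight, so $W(\nu)\le L$ as well. If $\nu$ is not split, then $F_0(\nu)\le W(\nu)-D\le L-D$. Inserting this in Eq.~\eqref{eq:wick} gives Eq.~\eqref{eq:rate}.
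\end{proof}

As in Ref.~\cite{CCL}, the factorization statements also hold for the Haar random tensor $T/\|T\|$. Indeed, $\|T\|$ is independent of $T/\|T\|$, so normalizing $T$ divides $\mean{\tr_G}$ by $\mean{\|T\|^{2k}}=\prod_{j=0}^{k-1}(1+jN^{-D})=1+O(N^{-D})$, and likewise for each member.

\section{Application: a pairwise criterion and real tensors}\label{sec:app}

\paragraph{A pairwise criterion.}
The hypothesis \eqref{eq:hyp} limits the number of incompatible members. Applying Lem.~\ref{lem:upper} to each cluster separately removes this limitation.

\begin{cor}\label{cor:pair}
If $\Delta(G_a)+\Delta(G_b)<D(D-1)/2$ for all $a\neq b$, then $\gG$ factorizes at large $N$.
\end{cor}

\begin{proof}
Let $\nu$ be non-split, and let $\nu_B$ be its restriction to a cluster $B$ with $m$ members. If $m=1$, then $F_0(\nu_B)\le\sum_{a\in B}\mF(G_a)$ by definition. If $m\geq2$, averaging the hypothesis over the pairs in $B$ gives $\sum_{a\in B}\Delta(G_a)<mD(D-1)/4$. Applying Lem.~\ref{lem:upper} and Eq.~\eqref{eq:LU} to the subfamily $B$, we get
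\[
F_0(\nu_B)-\sum_{a\in B}\mF(G_a)\ \le\ \frac2{D-1}\sum_{a\in B}\Delta(G_a)-D(m-1)\ <\ \frac{Dm}2-D(m-1)\ \le\ 0 .
\]
At least one cluster has $m\geq2$, so summing over the clusters yields $F_0(\nu)<L$.
\end{proof}

Lem.~\ref{lem:upper} with $p=1$ shows that $\Delta\geq0$, so this corollary contains Thm.~\ref{thm:1}. For $D=3$, it covers any number of graphs with $\Delta=1$, whereas Eq.~\eqref{eq:hyp} allows at most two.

\paragraph{Real tensors.}
For a real Gaussian tensor, the graphs need not be bipartite, and a pairing is any perfect matching of the $2k$ vertices. Eq.~\eqref{eq:wick} is unchanged. Two edges can now be flipped in two ways. If they lie on different cycles, both flips join the cycles. If they lie on the same cycle, one flip cuts it in two and the other leaves the number of cycles unchanged. Thus (F2) and Lem.~\ref{lem:flip} remain true, with the same proofs. The later arguments do not use bipartiteness, so Thms.~\ref{thm:1}--\ref{thm:3} and Cor.~\ref{cor:pair} hold for real Gaussian tensors too.

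\end{document}
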